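\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\est}{\exists^{\rm st}}
\newcommand{\fst}{\forall^{\rm st}}
\newcommand{\fstf}{\forall^{\rm stfin}}
\newcommand{\ax}[1]{\ensuremath{\mathsf{#1}}}
\newcommand{\sM}{{}^\ast\!M}
\newcommand{\bV}{{\bf V}}
\newcommand{\bS}{{\bf S}}
\newcommand{\vpi}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\head}[1]{\par\vspace{5mm}{\bf #1}}
\newcommand{\subhead}[1]{\par\vspace{4mm}{\sf #1}}
\newcommand{\thm}[2]{\par\vspace{3mm}{\bf Theorem #1.} {\it #2}\par\vspace{3mm}}
\newcommand{\stm}[2]{\par\vspace{3mm}{\sf #1.} {\it #2}\par\vspace{2mm}}
\newcommand{\pf}{{\sf Proof.} }
\newcommand{\epf}{\ $\Box$\par\vspace{2mm}}

\begin{document}
\title{Idealization needs no choice,\\ but countable Standardization does}
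\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the four problems of Hrbacek and Katz on nonstandard set theories
without the axiom of choice. Transfer, full Idealization, Standard Part and
Standardization with standard parameters are jointly conservative over \ax{ZF}.
With external countable choice added, they are conservative over \ax{ZF} plus
dependent choice. On the other hand, countable Standardization yields an
$\in$-sentence which is unprovable even in \ax{ZF} plus countable choice. The
same sentence refutes Hrbacek's conjecture that the multi-level theory
\ax{SPOTS} is conservative over \ax{ZF}.
\end{abstract}

{\bf Introduction.} The internal set theory \ax{IST} of Nelson [1977] is
conservative over \ax{ZFC}. Deleting the axiom of choice does not make it
conservative over \ax{ZF}, because the remaining axioms prove the prime ideal
theorem (Hrbacek [2012]). Hrbacek and Katz [2021] found a fragment \ax{SPOT}
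which suffices for infinitesimal calculus and is conservative over \ax{ZF}.
They also found a stronger fragment \ax{SCOT} which is conservative over
$\ax{ZF}+\ax{ADC}$. Here \ax{ADC} is the axiom of dependent choice; \ax{ACC}
will denote countable choice.

They showed that \ax{SPOT} stays conservative when one adds either
Standardization with standard parameters, \ax{SN}, or bounded Idealization with
standard parameters. Hrbacek [2024] added finite Standardization \ax{SF} to the
first of these extensions. It was not known whether the two can be combined
(see Hrbacek and Katz [2023]), or whether Idealization may have nonstandard
parameters. Section 8 of Hrbacek and Katz [2021] lists four problems. (The
theories are defined in the next section.)

\begin{itemize}
\item[(1)] Are $\ax{BSCT}'+\ax{SN}$ and $\ax{ISCT}'+\ax{SN}$ conservative over
$\ax{ZF}+\ax{ADC}$?
\item[(2)] Are \ax{BSPT} and \ax{ISPT} conservative over \ax{ZF}? Are \ax{BSCT}
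and \ax{ISCT} conservative over $\ax{ZF}+\ax{ADC}$? The same conclusion for
$\ax{BSCT}+\ax{SN}$ and $\ax{ISCT}+\ax{SN}$ is named there as the ``ultimate
result''.
\item[(3)] Can every countable model of \ax{ZF} be extended to a model of
$\ax{BSPT}'$?
\item[(4)] Is $\ax{SPOT}+\ax{SC}$, that is, \ax{SPOT} with countable
Standardization, conservative over \ax{ZF}?
\end{itemize}

Later Hrbacek [2024] introduced a theory \ax{SPOTS} with many levels of
standardness, in order to formalize Jin's proof of Szemer\'edi's theorem. He
conjectured that it is conservative over \ax{ZF}. Conservativity over
$\ax{ZF}+\ax{ACC}$ was first claimed and then withdrawn as unproved.

We answer all these questions. The answers to (1) and (2) are positive.

\thm{1}{The theories\/ \ax{BSPT} and\/ \ax{ISPT} are conservative over\/
\ax{ZF}. The theories\/ \ax{BSCT} and\/ \ax{ISCT} are conservative over\/
$\ax{ZF}+\ax{ADC}$. This remains true when\/ $\ax{SN}+\ax{SF}+\ax{SC}_1$ is
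added to each of the four theories.}

Here $\ax{SC}_1$ and $\ax{SC}_2$ denote countable Standardization for formulas
$\fst x\,\vpi$ and $\est x\,\fst y\,\vpi$ respectively, where $\vpi$ is an
$\in$-formula. The answer to (3) is positive as well, see Theorem 3.

The remaining answers are negative, and one sentence witnesses all of them. Let
$X=2^{\omega\times\omega}$ be the group of binary matrices under addition
modulo 2. Let $Y$ be the subgroup of matrices in which every row is eventually
constant, and $Y_0$ the subgroup of those in which every row is eventually
zero. The sentence is the following special case of dependent choice.

\begin{itemize}
\item[$(\dagger)$] Let $\emptyset\ne A\subseteq X$. Suppose that to each
$a\in A$ there are assigned a coset $C_a$ of $Y$ and a map
$g_a:C_a/Y_0\to A$. Then there is a sequence
$\langle a_n:n\in\omega\rangle$ in $A$ with $a_{n+1}\in\ran g_{a_n}$ for
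all $n$.
\end{itemize}

\thm{2}{The sentence\/ $(\dagger)$ is provable both in\/ $\ax{SPOT}+\ax{SC}_2$
and in\/ \ax{SPOTS}. If\/ \ax{ZF} is consistent, then\/ $(\dagger)$ is not
provable in\/ $\ax{ZF}+\ax{ACC}$, and so neither\/ $\ax{SPOT}+\ax{SC}$ nor\/
\ax{SPOTS} is conservative over\/ \ax{ZF} or over\/ $\ax{ZF}+\ax{ACC}$.}

Thus conservativity is lost exactly at the second standard quantifier.

The idea behind Theorem 1 is taken from Kanovei [1993]. In Lemma 4 of that
paper an ultrafilter is built by going through a wellordered list of sets and
accepting each one that preserves the finite intersection property. The ground
model can compute these decisions, and this controls what the extension says
about standard sets. The universe is definably wellordered there. Without
choice we cannot make all decisions in this way, but we can make any countable
list of them, starting from any filter. So the construction turns into a
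density argument. The passage to the unbounded theories uses reflection, as in
the last section of the same paper. Forcing with filters or partial types is
itself known from nonstandard arithmetic, see Moerdijk [1995] and Avigad and
Helzner [2002].

Theorem 2 follows the pattern of Kanovei's ``falsity'' extension, where a
nonstandard set produces a sequence which the ground model lacks. We have to
find a ground model over which {\it every\/} nonstandard integer does this. It
is built on a tree with countable wellfounded supports, Jensen's device for
separating \ax{ACC} from \ax{ADC} (see Jech [1973, Ch.~8] and Friedman, Gitman
and Kanovei [2019]). The maps $g_a$ are added by a second forcing, whose
analysis is modelled on the balanced forcing of Larson and Zapletal [2020].

\head{Preliminaries.} The language has the predicates $\in$ and st. The
quantifiers $\est$, $\fst$ range over standard sets and $\fstf$ over standard
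finite sets. Below $\vpi$ is an $\in$-formula and $\Phi$ is any formula.
Parameters are arbitrary unless we say otherwise. The schemes of \ax{ZF} are
assumed for $\in$-formulas only.

\begin{itemize}
\item[\ax{T}:] $\fst x\,\vpi(x)\to\forall x\,\vpi(x)$, for $\vpi$ with standard
parameters.
\item[\ax{O}:] There is a nonstandard $\nu\in\omega$.
\item[\ax{B}:] $\forall x\,\est y\,(x\in y)$.
\item[\ax{I}:] $\fstf a\,\exists y\,\forall x\in a\,\vpi(x,y)
\leftrightarrow\exists y\,\fst x\,\vpi(x,y)$.
\item[\ax{BI}:] $\fstf a\subseteq A\,\exists y\,\forall x\in a\,\vpi(x,y)
\leftrightarrow\exists y\,\fst x\in A\,\vpi(x,y)$, for standard $A$.
\item[\ax{CC}:] $\fst n\in\omega\,\exists x\,\Phi(n,x)\to
\exists f\,[f\mbox{ is a function and }\fst n\in\omega\,\Phi(n,f(n))]$.
\end{itemize}

Standardization for a standard set $A$ and a formula $\Phi$ is the statement
$$
\est Z\,\fst x\,[x\in Z\leftrightarrow x\in A\wedge\Phi(x)].
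$$
The scheme \ax{SN} asserts it when $\Phi$ has standard parameters, \ax{SF} when
$A$ is finite, and \ax{SC} when $A=\omega$. The Standard Part principle \ax{SP}
is \ax{SC} for $\in$-formulas, so it follows from $\ax{SC}_1$. The theories are
$$
\begin{array}{ll}
\ax{SPOT}=\ax{ZF}+\ax{T}+\ax{O}+\ax{SP},&
\ax{SCOT}=\ax{SPOT}+\ax{ADC}+\ax{CC}+\ax{SN},\\
\ax{BSPT}=\ax{SPOT}+\ax{B}+\ax{BI},&
\ax{BSCT}=\ax{BSPT}+\ax{ADC}+\ax{CC},\\
\ax{ISPT}=\ax{SPOT}+\ax{I},&
\ax{ISCT}=\ax{ISPT}+\ax{ADC}+\ax{CC}.
\end{array}
$$
A prime means that Idealization (\ax{I} or \ax{BI}) is restricted to standard
parameters. In \ax{SPOT} the standard integers form an initial segment of
$\omega$, and \ax{CC} implies \ax{SC} (Hrbacek and Katz [2021], Lemmas 2.1
and 3.1).

We need only the following consequences of the axioms of \ax{SPOTS} (Hrbacek
[2024, Section 4]). The theory contains $\ax{SPOT}+\ax{SF}$. It has classes
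$\bS_0\subseteq\bS_1\subseteq\bS_2$, where $\bS_0$ is the class of standard
sets and $\bS_1$ contains a nonstandard integer. It has a map
$J={\bf I}_{\{0\}}^{\{1\}}$, defined on $\bS_1$ and equal to the identity on
$\bS_0$. Finally:

\begin{itemize}
\item[\ax{GT}:] Every $\in$-formula with parameters in $\bS_1$ is equivalent to
its relativization to $\bS_1$.
\item[\ax{HO}:] Let $\Psi$ be built from atomic $\in$-formulas by connectives
and by quantifiers restricted to $\bS_0$ or $\bS_1$. Let $\Psi^\uparrow$ result
from changing these classes to $\bS_1$ and $\bS_2$ respectively. Then
$\Psi(x_1,\dots,x_k)\leftrightarrow\Psi^\uparrow(Jx_1,\dots,Jx_k)$ for all
$x_1,\dots,x_k\in\bS_1$.
\end{itemize}

\head{Ground model.} Fix a countable model $M$ of \ax{ZF}. It need not be
wellfounded, or even an $\omega$-model. The model-theoretic form of Theorem 1
is this.

\thm{3}{$M$ is the class of standard sets of a model\/ $\sM$ of\/
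$\ax{BSPT}+\ax{SN}+\ax{SF}+\ax{SC}_1$. If\/ $M$ satisfies\/ \ax{ADC}, then\/
$\sM$ also satisfies\/ $\ax{ADC}+\ax{CC}$.}

\subhead{The conditions.} We argue in $M$. In particular, ``finite'' is meant
in the sense of $M$. Ordinals will serve as {\it variables}. An {\it
assignment\/} $\alpha$ gives a value to each variable, and all but finitely
many of these values are $\emptyset$; so it is coded by a set. A {\it
constraint\/} is a pair $\langle u,R\rangle$, where $u$ is a finite sequence of
variables and $R$ is a set. An assignment $\alpha$ solves this constraint if
$\alpha\circ u\in R$. It solves $\vpi(u)$, where $\vpi$ is an $\in$-formula
with parameters, if $\vpi$ holds of the values $\alpha\circ u$.

A {\it condition\/} is a set of constraints each finite subset of which has a
common solution. Larger conditions are stronger. The union of a set of
conditions which is linearly ordered by inclusion is a condition. Since a
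condition is a set, there are always variables which it does not mention.

We write $p\vdash\vpi(u)$ if there is a finite $p_0\subseteq p$ such that every
solution of $p_0$ solves $\vpi(u)$. For each $\vpi$ this relation is definable.

\stm{Lemma 4}{Let\/ $p$ be a condition and\/ $W$ a set of pairs\/
$\langle u,a\rangle$. Suppose that every finite system of constraints from\/
$p$ and formulas\/ $\vpi(u,a)$, $\langle u,a\rangle\in W$, has a solution. Then
there is a condition\/ $q\supseteq p$ such that\/ $q\vdash\vpi(u,a)$ for all\/
$\langle u,a\rangle\in W$.}

\pf The finite systems form a set. By Collection there is a limit ordinal
$\gamma$ such that each of them has a solution with values in $\bV_\gamma$. Add
to $p$ the constraints $\langle u,\{b\in\bV_\gamma:\vpi(b,a)\}\rangle$ for
$\langle u,a\rangle\in W$.\epf

In particular, if $p\nvdash\neg\vpi(u)$, then $q\vdash\vpi(u)$ for some
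$q\supseteq p$.

\subhead{The extension.} Outside $M$, choose an increasing sequence of
conditions which meets every dense class definable in $M$ with parameters. Let
$G$ consist of the conditions included in some term of this sequence. Write
$G\vdash\vpi$ if $p\vdash\vpi$ for some $p\in G$. The formulas with
$G\vdash\vpi$ are closed under logical consequence, and by Lemma 4 exactly one
of $G\vdash\vpi$, $G\vdash\neg\vpi$ holds.

The elements of $\sM$ are the variables, with $\xi$ and $\eta$ identified if
$G\vdash\xi=\eta$. Membership is given by $G\vdash\xi\in\eta$.

\stm{Lemma 5}{For every parameterfree\/ $\in$-formula\/ $\vpi$, the statement\/
$\vpi(u)$ holds in\/ $\sM$ if and only if\/ $G\vdash\vpi(u)$.}

\pf We use induction on $\vpi$. Only the existence of witnesses needs an
argument. Let $p\vdash\exists y\,\vpi(u,y)$, and let $\eta$ be a variable which
occurs neither in $p$ nor in $u$. Every finite part of $p$ has a solution which
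solves $\exists y\,\vpi(u,y)$. By changing its value at $\eta$ we solve
$\vpi(u,\eta)$ too. Lemma 4 gives $q\supseteq p$ with $q\vdash\vpi(u,\eta)$.
Hence, by density, $G\vdash\exists y\,\vpi(u,y)$ implies $G\vdash\vpi(u,\eta)$
for some $\eta$.\epf

In the same way, for each $a\in M$ there is a variable $\xi$ with
$G\vdash\xi=a$. We identify $a$ with this element of $\sM$ and declare these
elements standard. Lemma 5 then holds with parameters from $M$. So $M$ is an
elementary submodel of $\sM$ in the $\in$-language. This gives \ax{ZF} and
\ax{T} in $\sM$, and also \ax{ADC} if it holds in $M$.

\stm{Proposition 6}{In\/ $\sM$, all elements of a standard finite set are
standard, and\/ \ax{B}, \ax{BI} and\/ \ax{O} hold.}

\pf Let $a$ be finite and $p\vdash\xi\in a$. If $p\vdash\xi\ne x$ for all
$x\in a$, then some finite part of $p$ has no solution. So there are $x\in a$
and $q\supseteq p$ with $q\vdash\xi=x$. The first claim follows by density.

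The conditions which mention a given variable $\xi$ are dense. If $p$ mentions
$\xi$, then $p\vdash\xi\in B$ for some set $B$. This proves \ax{B}.

Consider \ax{BI} for a standard $A$ and a formula $\vpi(x,y,u)$. The
implication from right to left follows from the first claim. For the converse,
take any condition $p$ and a variable $\eta$ occurring neither in $p$ nor in
$u$. If Lemma 4 applies to $p$ and the formulas $\vpi(x,\eta,u)$, $x\in A$,
then there is $q\supseteq p$ with
$$
q\vdash\vpi(x,\eta,u)\quad\mbox{for all }x\in A.
$$
If it does not apply, then, since the value at $\eta$ can be changed freely,
there is a finite $a\subseteq A$ with
$$
p\vdash\neg\exists y\,\forall x\in a\,\vpi(x,y,u).
$$
So $G$ contains a condition of one of these two kinds. In the first case the
right side of \ax{BI} is true, and in the second the left side is false.

To get \ax{O}, apply \ax{BI} to $A=\omega$ and the formula
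$y\in\omega\wedge y\ne x$.\epf

The next proof is where Kanovei's recursion is used.

\stm{Proposition 7}{$\sM$ satisfies\/ $\ax{SC}_1$, and hence\/ \ax{SP}.}

\pf Consider a formula $\fst x\,\vpi(n,x,u)$. Let $p$ be a condition such that
$p\vdash u\in B$ for some set $B$; these conditions are dense. Working in $M$,
let $K_n$ be the collection of all constraints
$$
\langle u,\{b\in B:\vpi(n,x,b)\}\rangle,\qquad x\mbox{ any set}.
$$
It is a set, since the second components are subsets of $B$. Put $p_0=p$. If
$p_n\cup K_n$ is a condition, put $p_{n+1}=p_n\cup K_n$ and say that $n$ is
{\it accepted}. Otherwise put $p_{n+1}=p_n$. This recursion makes no choices.
So the condition $q=\bigcup_np_n$ and the set $Z$ of accepted integers belong
to $M$.

If $n\in Z$, then $q\vdash\vpi(n,x,u)$ for every $x$. If $n\notin Z$, then
finitely many constraints from $K_n$ contradict a finite part of $p_n$. Picking
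one $x$ for each of them, we get a finite set $a$ with
$q\vdash\exists x\in a\,\neg\vpi(n,x,u)$.

By density we may assume that $q\in G$. All elements of such a set $a$ are
standard by Proposition 6. Thus a standard $n$ belongs to $Z$ if and only if
$\fst x\,\vpi(n,x,u)$ holds in $\sM$.\epf

To handle arbitrary formulas we define forcing in $M$, separately for each
formula. Formulas may contain variables and standard parameters. For atomic
$\in$-formulas, $p\Vdash\vpi$ means $p\vdash\vpi$. We put
$p\Vdash{\rm st}\,\xi$ if every extension of $p$ has an extension $q$ such that
$q\vdash\xi=a$ for some $a$. Every condition forces ${\rm st}\,a$ for a
parameter $a$. A condition forces $\neg\Phi$ if no extension of it forces
$\Phi$. It forces a conjunction if it forces both terms, and it forces
$\forall x\,\Phi(x)$ if it forces $\Phi(\xi)$ for all variables $\xi$. The usual
induction shows that $\Phi$ holds in $\sM$ if and only if some $p\in G$ forces
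it.

\stm{Proposition 8}{$\sM$ satisfies\/ \ax{SN} and\/ \ax{SF}. If\/ \ax{ADC}
holds in\/ $M$, then\/ $\sM$ satisfies\/ \ax{CC}.}

\pf Let $\Phi$ be a sentence with standard parameters, and suppose that
$p\Vdash\Phi$ and $q\Vdash\neg\Phi$. Take $\lambda$ above all variables of $p$
and $q$. Let $\pi$ exchange $\xi$ and $\lambda+\xi$ for every $\xi<\lambda$.
Renaming variables preserves $\vdash$, and therefore $\Vdash$. So
$\pi p\Vdash\Phi$. But $\pi p$ and $q$ have no common variables, so their union
is a condition, a contradiction. It follows that the empty condition decides
every such sentence. Hence the set
$\{a\in A:\emptyset\Vdash\Phi(a)\}\in M$ witnesses \ax{SN}.

Now let $\Phi$ have arbitrary parameters and let $A$ be finite. By induction in
$M$ on the size of $A$, the conditions which decide $\Phi(a)$ for all $a\in A$
are dense. If $q\in G$ is such a condition, then $\{a\in A:q\Vdash\Phi(a)\}$
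witnesses \ax{SF}.

Finally, assume \ax{ADC} in $M$. By Collection it applies to definable class
relations too. Let $p$ force $\fst n\in\omega\,\exists x\,\Phi(n,x)$. In $M$
choose conditions $p\subseteq p_0\subseteq p_1\subseteq\dots$ and variables
$\xi_n$ with $p_n\Vdash\Phi(n,\xi_n)$. Let $\eta$ be a variable which differs
from all $\xi_n$ and is not mentioned in the condition $\bigcup_np_n$. Lemma 4
applies to this condition and the formulas ``$\eta$ is a function whose value
at $n$ is $\xi_n$'', because finitely many of them can be solved by giving
$\eta$ a finite function as its value. We obtain an extension of $p$ forcing
that $\eta$ witnesses \ax{CC}. By density, \ax{CC} holds in $\sM$.\epf

Theorem 3 is proved. $\Box$

\head{Proof of Theorem 1.} Let $\psi$ be an $\in$-sentence which is not
provable in the base theory, \ax{ZF} or $\ax{ZF}+\ax{ADC}$. Take a countable
model $M$ of the base theory in which $\psi$ fails. Then $\psi$ fails in the
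model $\sM$ of Theorem 3. This settles the two bounded theories.

Suppose that $\psi$ has a proof in the corresponding unbounded theory. By
reflection, $M$ has a limit ordinal $\vt>\omega$ such that $\bV_\vt$ satisfies
$\neg\psi$ and the finitely many axioms of the base theory which the proof
uses. Let $E$ be the substructure of $\sM$ formed by all elements, standard or
not, of the standard set $\bV_\vt$. By Transfer, $E$ satisfies $\neg\psi$ and
the same axioms. We check the nonstandard axioms in $E$.

Relativization to $\bV_\vt$ adds one standard parameter to a formula, and
subsets of elements of $\bV_\vt$ belong to $\bV_\vt$. So \ax{T}, \ax{O},
\ax{SP}, \ax{SN}, \ax{SF} and $\ax{SC}_1$ pass from $\sM$ to $E$. The finite
elements of $\bV_\vt$ are exactly its finite subsets. So \ax{I} for $\vpi$ in
$E$ follows from \ax{BI} in $\sM$, applied to $A=\bV_\vt$ and the formula
$y\in\bV_\vt\wedge\vpi^{\bV_\vt}(x,y)$.

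In the case of \ax{ADC}, let the hypothesis of an instance of \ax{CC} hold in
$E$. By \ax{CC} in $\sM$ there is a function $f$ whose values at standard
integers are witnesses lying in $\bV_\vt$. The set of all $\ell\in\omega$ such
that $f$ maps $\ell$ into $\bV_\vt$ contains every standard integer. The
standard integers do not form a set, so it contains a nonstandard $\ell$ too.
The finite function $f\res\ell$ belongs to $E$ and is the required witness.

Thus all axioms used in the proof of $\psi$ hold in $E$, while $\psi$ fails
there. This is a contradiction. $\Box$

\head{Nonstandard proofs of $(\dagger)$.} We turn to Theorem 2. For $y\in Y$,
let $\lim y\in2^\omega$ be the sequence of eventual values of the rows of $y$.
For $\lambda\in2^\omega$, let $\widehat\lambda\in Y$ be the matrix
$\widehat\lambda(k,m)=\lambda(k)$. We write $[z]$ for $z+Y_0$.

\stm{Proposition 9}{$\ax{SPOT}+\ax{SC}_2$ proves\/ $(\dagger)$. Moreover, it
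suffices to have\/ $\ax{SC}_2$ for formulas whose only nonstandard parameter is
one fixed nonstandard integer\/ $\nu$.}

\pf By Transfer we may assume that $A$ and the assignments $a\mapsto C_a$,
$a\mapsto g_a$ are standard. Say that $z\in X$ {\it vanishes at\/} $\nu$ if
$z(k,\nu)=0$ for all standard $k$.

Every standard coset $C$ of $Y$ has a standard element vanishing at $\nu$.
Indeed, take a standard $z\in C$. By \ax{SP} there is a standard
$\lambda\in2^\omega$ with $\lambda(k)=z(k,\nu)$ for all standard $k$, and
$z+\widehat\lambda$ is as required.

This element is unique modulo $Y_0$. Let $z,z'\in C$ be standard and vanish at
$\nu$. For standard $k$, the $k$th row of $z-z'$ is constant from some standard
place on, and its value at $\nu$ is $0$. So this row is eventually zero. By
Transfer, $z-z'\in Y_0$.

Fix a standard $b\in A$. A {\it run of length\/} $n$ is a standard pair of
sequences $\langle b_0,\dots,b_n\rangle$, $\langle z_0,\dots,z_{n-1}\rangle$
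such that $b_0=b$,
$$
z_i\in C_{b_i}\quad\mbox{and}\quad b_{i+1}=g_{b_i}([z_i])\qquad
\mbox{for all }i<n,
$$
and $\fst k\in\omega\,\forall i<n\;z_i(k,\nu)=0$. Any run can be prolonged by
one step. Two runs have the same terms $b_i$ wherever both are defined, since a
first disagreement would contradict the uniqueness just proved.

The formula ``there is a run of length $n$'' has the form $\est\fst$. By
$\ax{SC}_2$ there is a standard set whose standard elements are the integers
satisfying it. By Transfer this set is inductive. So runs of all standard
lengths exist, and $b_n$ is well defined for every standard $n$.

The formula ``there is a run of length $n$ with $b_n(k,m)=1$'' also has the
form $\est\fst$. Coding triples by integers, we get from $\ax{SC}_2$ a standard
sequence $\langle a_n:n\in\omega\rangle$ in $X$ such that $a_n(k,m)=b_n(k,m)$
for all standard $n,k,m$. By Transfer, $a_n=b_n$ for standard $n$. Thus
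$a_n\in A$ and $a_{n+1}\in\ran g_{a_n}$ for all standard $n$, and by Transfer
for all $n$.\epf

\stm{Proposition 10}{\ax{SPOTS} proves\/ $(\dagger)$.}

\pf Take a nonstandard integer $\nu\in\bS_1$. By Proposition 9 it is enough to
prove Standardization over $\omega$ for a formula
$\est x\,\fst y\,\vpi(x,y,n,\nu,w)$, where $w$ is standard. Let $\Psi(n,\nu,w)$
be this formula with $\vpi$ relativized to $\bS_1$. By \ax{GT} the two are
equivalent for standard $n$. By \ax{SF},
$$
\forall\ell\in\bS_0\cap\omega\;\,\exists e\in\bS_0\;\,
\forall n\in\bS_0\cap\ell\;\,[\,n\in e\leftrightarrow\Psi(n,\nu,w)\,].
$$
If $\omega$ is treated as a standard parameter, \ax{HO} applies to this
statement and gives
$$
\forall\ell\in\bS_1\cap\omega\;\,\exists e\in\bS_1\;\,
\forall n\in\bS_1\cap\ell\;\,
[\,n\in e\leftrightarrow\Psi^\uparrow(n,J\nu,w)\,].
$$
Take a set $e$ for $\ell=\nu$. If $n$ is a standard integer, then $n\in\nu$ and
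$Jn=n$. So, by \ax{HO} again, $n\in e$ if and only if $\Psi(n,\nu,w)$. It
remains to apply \ax{SP} to the formula $n\in e$.\epf

\head{A model where $(\dagger)$ fails.} Let $V$ be a countable transitive model
of \ax{ZFC}. As usual with forcing, the argument converts to a consistency
proof relative to \ax{ZF}. For symmetric extensions we refer to Jech
[1973, Ch.~5].

\subhead{The symmetric extension.} In $V$, let $T$ be the tree
$\omega_1^{<\omega}$. For a node $t\ne\emptyset$, let $t^-$ be its parent. We
add generic matrices $x_t\in X$ for all $t\in T$, and $y_t\in Y$ for all
$t\ne\emptyset$. A condition $p\in P$ specifies finitely many entries
$x_t(k,m)\in\{0,1\}$ and finitely many whole rows $y_t(k)$, each of which is an
eventually constant binary sequence. There are only countably many such
sequences, so $P$ is ccc. From now on $G$ is a $P$-generic filter over $V$. Put
$$
z_\emptyset=0,\qquad z_t=x_{t^-}+y_t\quad(t\ne\emptyset).
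$$
By genericity the matrices $z_t$ are pairwise distinct, and so are the cosets
$x_t+Y$.

We use two kinds of automorphisms of $P$, both taken in $V$. An automorphism of
the tree $T$ acts on $P$ by permuting the indices $t$. For $t\in T$ and
$w\in Y\cap V$, the {\it shift by\/ $w$ at\/} $t$ adds $w$ to $x_t$ and to
$y_u$ for every child $u$ of $t$. Shifts leave all the $z_u$ unchanged. Let
$\mathcal G$ be the group generated by both kinds. Every $\pi\in\mathcal G$
induces an automorphism of $T$, also written $\pi$, and the canonical names
satisfy $\pi\dot z_t=\dot z_{\pi t}$.

A {\it support\/} is a nonempty set $S\subseteq T$ which is closed under
initial segments, belongs to $V$, and in $V$ is countable and has no infinite
branch. It has a rank function, so it has no infinite branch in any extension
either. Finite unions and intersections of supports are supports. Let $\Fix(S)$
be the group of all $\pi\in\mathcal G$ which fix each node of $S$; it contains
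all shifts. These groups generate a normal filter. Let $N\subseteq V[G]$ be the
corresponding symmetric model of \ax{ZF}. Names for elements of $N$ are always
taken hereditarily symmetric.

The set $A=\{z_t:t\in T\}$ and the relation
$\{\langle z_{t^-},z_t\rangle:t\ne\emptyset\}$ have invariant names, so they
belong to $N$. For $a=z_t$ put
$$
C_a=(x_t+Y)\cap N.
$$
In $N$ this is the coset of $Y$ which contains $z_u$ for all children $u$ of
$t$. So the assignment $a\mapsto C_a$ belongs to $N$. The elements of
$C_{z_t}/Y_0$, computed in $N$, are called the {\it points over\/} $t$. Each
point lies over just one node.

For a support $S$, let $P\res S$ consist of the conditions which mention only
$x_t$ and $y_t$ with $t\in S$. Define $p\res S$ and $G\res S$ accordingly.

\stm{Lemma 11}{{\rm(a)} Every real of\/ $N$ belongs to\/ $V[G\res S]$ for some
support\/ $S$.

{\rm(b)} If\/ $z_t$, or some row of\/ $x_t$, belongs to\/ $V[G\res S]$, then\/
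$t\in S$.

{\rm(c)} $N$ contains no sequence\/ $\langle z_{t_n}:n\in\omega\rangle$ in
which each\/ $t_{n+1}$ is a child of\/ $t_n$.}

\pf (a) Let $\Fix(S)$ fix a name $\sigma$ for a subset of $\omega$, and let
$p\Vdash k\in\sigma$. Given any $p'\supseteq p\res S$, there is a tree
automorphism $\pi\in\Fix(S)$ which moves the nodes of $p$ outside $S$ away from
the nodes of $p'$. Then $\pi p$ is compatible with $p'$ and forces
$k\in\sigma$. So $p\res S\Vdash k\in\sigma$, and $\sigma^G$ can be computed
from $G\res S$.

(b) If $t\notin S$, then the pair $x_t,y_t$ is generic over the model generated
by the coordinates at all other nodes. That model contains $G\res S$ and
$x_{t^-}$, so it contains neither $z_t$ nor any row of $x_t$.

(c) Such a sequence is coded by a real. By (a) and (b), all the $t_n$ would lie
in one support, which would then have an infinite branch.\epf

Let $R_S=X\cap N\cap V[G\res S]$, and let $D_S$ be the set of points which have
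a representative in $R_S$. Fix a $\mathcal G$-invariant set of names large
enough to name all elements of $X\cap N$. Then $R_S$ has the name
$$
\dot R_S=\{\langle\dot z,p\rangle:p\Vdash\dot z\in X\cap V[\dot G\res S]\},
$$
where $\dot z$ ranges over that set. A shift translates coordinates by an
element of $V$, so it does not change the model $V[G\res S]$. Hence
$\pi\dot R_S=\dot R_{\pi S}$ for all $\pi\in\mathcal G$. Consequently the sets
$D_S$ have names with $\pi\dot D_S=\dot D_{\pi S}$. In particular each $D_S$,
and the set of all of them, belongs to $N$.

\stm{Lemma 12}{Let\/ $S_1,S_2$ be supports and\/ $S=S_1\cap S_2$. Then\/
$D_{S_1}\cap D_{S_2}=D_S$. Every point of this set lies over a node which has a
child in\/ $S$.}

\pf Clearly $D_S\subseteq D_{S_1}\cap D_{S_2}$. Let $z\in R_{S_1}$ and
$z'\in R_{S_2}$ represent the same point over $t$. A row of $x_t$ differs from
the corresponding rows of $z$ and $z'$ by eventually constant sequences. So
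$t\in S$ by Lemma 11(b). Therefore the real
$$
\lambda=\lim(z-x_t)=\lim(z'-x_t)
$$
belongs to both $V[G\res S_1]$ and $V[G\res S_2]$. These are mutually generic
extensions of $V[G\res S]$, so $\lambda\in V[G\res S]$.

Suppose that $t$ has no child in $S$. Take a name $\dot z$ for $z$ which is
fixed by all shifts, a $(P\res S)$-name $\sigma$ for $\lambda$, and a condition
$p$ forcing $\lim(\dot z-\dot x_t)=\sigma$. Let $k$ exceed all row numbers
mentioned in $p$. Extend $p$, only at nodes of $S$, to a condition $p'$ which
decides $\sigma(k)$. Then for some $e\in\{0,1\}$
$$
p'\Vdash\lim(\dot z-\dot x_t)(k)=e,
$$
and $p'$ does not specify $y_u(k)$ for any child $u$ of $t$. Define
$w\in Y\cap V$ as follows. All rows of $w$ except the $k$th are zero. Put
$w(k,m)=0$ if $p'$ specifies $x_t(k,m)$, and $w(k,m)=1$ otherwise. The shift by
$w$ at $t$ fixes $p'$ and $\dot z$, and turns $\dot x_t$ into a name for
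$x_t+w$. So $p'$ also forces $\lim(\dot z-\dot x_t-w)(k)=e$. This is
impossible, because $(\lim w)(k)=1$.

Thus $t$ has a child $u\in S$. The real
$$
\mu=\lim(z-z_u)=\lambda-\lim y_u
$$
belongs to $N$ by the first expression, and to $V[G\res S]$ by the second. So
$z_u+\widehat\mu$ belongs to $R_S$, and it represents the point $[z]$.\epf

\subhead{The labelling.} A {\it label\/} for a point over $t$ is any $z_u$
where $u$ is a child of $t$. Let $Q$ be the set of all functions $q\in N$ which
assign labels to points and satisfy $\dom q\subseteq D_S$ for some support $S$.
We order $Q$ by extension. The poset $Q$ belongs to $N$ and has an invariant
name.

\stm{Lemma 13}{Let\/ $q\in Q$, and let\/
$F=\langle F_k:k\in\omega\rangle\in N$ be a sequence of sets of pairs with
first components in\/ $Q$. Suppose that for each\/ $k$ these first components
are dense below\/ $q$. Then\/ $N$ contains a sequence of pairs\/
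$\langle q_k,e_k\rangle\in F_k$ such that\/ $q\subseteq\bigcup_kq_k\in Q$.}

\pf The proof has three steps.

1. Choose a support $S$ such that $\dom q\subseteq D_S$ and $\Fix(S)$ fixes
names for $q$ and $F$. Extend $q$ to a condition $\bar q$ with domain $D_S$ as
follows. A point over $t$ which has no label yet gets the label $z_u$, where
$u$ is the first child of $t$ in $S$. This child exists by Lemma 12. The sets
$$
F'_k=\{\langle r,e\rangle\in F_k:\bar q\subseteq r\}
$$
are nonempty. Their sequence is definable in $N$ from $q$, $F$, $D_S$,
$\langle z_t:t\in S\rangle$ and objects with invariant names. So it has a name
$\dot F'$ fixed by $\Fix(S)$.

2. We work in $V$. For $k\in\omega$, let $O_k$ be the open set of all $p\in P$
for which there are a support $S'\supseteq S$ and a name $\dot b$, fixed by
$\Fix(S')$, such that
$$
p\Vdash\mbox{``$\dot b\in\dot F'_k$, and the first component of $\dot b$ has
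domain included in $\dot D_{S'}$''.}
$$
By enlarging $S'$ we may assume that it contains all nodes mentioned in $p$.
Choose a maximal antichain in each $O_k$, and for each of its members choose
such $\dot b$ and $S'$. By ccc we obtain countably many quadruples
$\langle k,p,\dot b,S'\rangle$. List them as
$\langle k_j,p_j,\dot b_j,S_j\rangle$, $j\in\omega$, with each quadruple
repeated infinitely often.

Every node of $S$ has $\aleph_1$ children outside $S$, and the trees $S_j$ are
countable. By permuting these children, together with the subtrees above them,
we find tree automorphisms $\pi_j\in\Fix(S)$ such that the sets
$\pi_jS_j\setminus S$ are pairwise disjoint. Put $S^\ast=\bigcup_j\pi_jS_j$. An
infinite branch of $S^\ast$ would have to leave $S$, and from then on it would
stay in a single tree $\pi_jS_j$. So there is no such branch, and $S^\ast$ is a
support.

The group $\Fix(S^\ast)$ fixes all the names $\pi_j\dot b_j$ and
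$\dot D_{\pi_jS_j}$. Hence the sequence of the sets $b_j=(\pi_j\dot b_j)^G$ and
the sequence of the sets $D_{\pi_jS_j}$ both belong to $N$.

3. Call $j$ {\it good\/} if $b_j\in F'_{k_j}$ and the first component of $b_j$
has domain included in $D_{\pi_jS_j}$. The set of good indices belongs to $N$.
By symmetry, $j$ is good whenever $\pi_jp_j\in G$.

For each $k$ there is a good $j$ with $k_j=k$. Indeed, $G$ meets $O_k$ because
$F'_k\ne\emptyset$. So some listed quadruple $\langle k,p,\dot b,S'\rangle$ has
$p\in G$. Let $j$ run over its infinitely many occurrences. The conditions
$\pi_jp$ agree with $p$ on $S$, and outside $S$ they mention pairwise disjoint
sets of nodes. So every extension of $p$ is compatible with one of them, and
one of them belongs to $G$.

In $N$, let $j(k)$ be the least good $j$ with $k_j=k$, and put
$\langle q_k,e_k\rangle=b_{j(k)}$. If $k\ne l$, then $j(k)\ne j(l)$, and the
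corresponding supports $\pi_jS_j$ intersect in $S$. By Lemma 12,
$\dom q_k\cap\dom q_l\subseteq D_S$. On $D_S$ both functions equal $\bar q$.
Thus $\bigcup_kq_k$ is a function in $N$ which extends $q$, and its domain is
included in $D_{S^\ast}$.\epf

\stm{Proposition 14}{Let\/ $H$ be\/ $Q$-generic over\/ $N$. Then\/ $N[H]$ is a
model of\/ $\ax{ZF}+\ax{ACC}$ in which\/ $(\dagger)$ is false.}

\pf Forcing now refers to $Q$ over $N$. Suppose that $q$ forces
$\dot r\in2^\omega$. Apply Lemma 13 to the sets
$$
F_k=\{\langle q',e\rangle:e\in\{0,1\}\mbox{ and }q'\Vdash\dot r(k)=e\}.
$$
We get an extension of $q$ which forces $\dot r$ to equal the sequence
$\langle e_k:k\in\omega\rangle\in N$. So $N[H]$ has the same reals as $N$.

Suppose that $q$ forces $\dot Z$ to be an $\omega$-sequence of nonempty sets.
Apply Lemma 13 to the sets
$$
F_k=\{\langle q',\dot e\rangle:q'\Vdash\dot e\in\dot Z(k)\},
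$$
where $\dot e$ ranges over the $Q$-names in $N$ of rank below a sufficiently
large ordinal. We get a sequence of names $\dot e_k$ in $N$ and one extension
of $q$ which forces $\dot e_k\in\dot Z(k)$ for all $k$. By density, \ax{ACC}
holds in $N[H]$.

By Lemma 11(a), every point belongs to some $D_S$. So any condition can be
extended to label it, and $g=\bigcup H$ labels all points. Since no reals were
added, each $C_a$ is still a full coset of $Y$ in $N[H]$, and $C_a/Y_0$ is
unchanged. Let $g_a$ be the restriction of $g$ to $C_a/Y_0$. These data satisfy
the hypothesis of $(\dagger)$.

A sequence as in the conclusion of $(\dagger)$ would have the form
$\langle z_{t_n}:n\in\omega\rangle$, with each $t_{n+1}$ a child of $t_n$.
Being coded by a real, it would belong to $N$. This contradicts
Lemma 11(c).\epf

\head{Proof of Theorem 2.} Propositions 9 and 10 prove $(\dagger)$ in the two
nonstandard theories. By Proposition 14, if \ax{ZF} is consistent, then so is
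$\ax{ZF}+\ax{ACC}+\neg(\dagger)$. $\Box$

\vspace{4mm}
\begin{center}
{\bf References}
\end{center}

\newcommand{\rf}[2]{\par\noindent\hangindent=\parindent #1\\ #2\par\vspace{1mm}}

\rf{J. Avigad and J. Helzner [2002]}{Transfer principles in nonstandard
intuitionistic arithmetic, {\it Arch. Math. Logic\/} 41, 581--602.}

\rf{S.-D. Friedman, V. Gitman and V. Kanovei [2019]}{A model of second-order
arithmetic satisfying AC but not DC, {\it J. Math. Log.} 19, 1850013.}

\rf{K. Hrbacek [2012]}{Axiom of Choice in nonstandard set theory, {\it J. Log.
Anal.} 4, paper 8.}

\rf{K. Hrbacek [2024]}{Multi-level nonstandard analysis and the Axiom of
Choice, arXiv:2405.00621, corrected version.}

\rf{K. Hrbacek and M. G. Katz [2021]}{Infinitesimal analysis without the Axiom
of Choice, {\it Ann. Pure Appl. Logic\/} 172, 102959; arXiv:2009.04980.}

\rf{K. Hrbacek and M. G. Katz [2023]}{Effective infinitesimals in $\mathbb R$,
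{\it Real Anal. Exchange\/} 48, 365--380.}

\rf{T. Jech [1973]}{{\it The Axiom of Choice\/} (North-Holland).}

\rf{V. Kanovei [1993]}{IST is more than an algorithm to prove ZFC theorems,
arXiv:math/9310213.}

\rf{P. B. Larson and J. Zapletal [2020]}{{\it Geometric Set Theory\/} (Math.
Surveys and Monographs 248, Amer. Math. Soc.).}

\rf{I. Moerdijk [1995]}{A model for intuitionistic non-standard arithmetic,
{\it Ann. Pure Appl. Logic\/} 73, 37--51.}

\rf{E. Nelson [1977]}{Internal set theory: a new approach to nonstandard
analysis, {\it Bull. Amer. Math. Soc.} 83, 1165--1198.}

\end{document}
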